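\documentclass[twoside,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DL}{\Delta_{\mathbb L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The conformal constraint equations on open manifolds]{The conformal constraint equations\\ far from constant mean curvature\\ on arbitrary open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

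\begin{abstract}
We prove that on every connected noncompact manifold the coupled equations of the conformal method have a solution for every metric, every TT-tensor and every nowhere vanishing mean curvature. No smallness, spectral or asymptotic condition is needed. The physical metric can be taken complete, and compact boundary components can be made marginally trapped. Scalar fields are allowed. A global Carleman estimate for the vector Laplacian takes the place of the usual near-CMC condition.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the full system of the conformal method on noncompact manifolds with no prescribed structure at infinity. Let $(M,g)$ be a Riemannian manifold of dimension $m\ge3$, with outer unit normal $\nu$ along its possibly empty boundary. Put
\[
N=\frac{2m}{m-2},\qquad c_m=\frac{4(m-1)}{m-2},\qquad (\LL W)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2m(\dv W)g_{ij}.
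\]
We look for a positive function $u$ and a vector field $W$ such that
\begin{equation}\label{sys}
\begin{cases}
-c_m\Delta u+au+bu^{N-1}=\left(|\sigma+\LL W|^2+\pi^2\right)u^{-N-1}&\text{in }M,\\
\dv(\sigma+\LL W)=u^N\xi+J&\text{in }M,\\
c_m\partial_\nu u=\gamma(\cdot,u),\qquad(\sigma+\LL W)(\nu,\cdot)=V&\text{on }\partial M.
\end{cases}
\end{equation}
Here $a,b,\pi$ are functions, $\xi,J,V$ are one-forms, and $\sigma$ is a trace-free symmetric tensor.

In General Relativity one prescribes a mean curvature $\tau$ and a scalar field $\psi$ with momentum $\pi$ and potential $\mathcal U$. If $S$ is the scalar curvature of $g$, the coefficients are
\begin{equation}\label{coef}
a=S-|\nabla\psi|^2,\quad b=\tfrac{m-1}{m}\tau^2-2\,\mathcal U(\psi),\quad \xi=\tfrac{m-1}{m}d\tau,\quad J=\pi\,d\psi .
\end{equation}
For every solution of \eqref{sys}, the fields
\begin{equation}\label{phys}
\widehat g=u^{N-2}g,\qquad \widehat K=u^{-2}(\sigma+\LL W)+\tfrac{\tau}{m}\widehat g,\qquad \psi,\qquad\widehat\pi=u^{-N}\pi
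\end{equation}
satisfy the Einstein-scalar field constraints. When $\tau$ is constant (the CMC case) the system decouples. The central question about the method is whether it can be solved when $d\tau/\tau$ and $\sigma$ are both large.

On closed manifolds the general existence theorems require either $d\tau/\tau$ to be small \cite{IM}, or $\sigma$ to be small and the Yamabe invariant positive \cite{HNT,Ma2,CG}, or a limit equation to have no nontrivial solution \cite{DGH}. There are also nonexistence results \cite{Ng,CN}. Existence under conditions of the same kinds is known for Euclidean, hyperbolic and cylindrical ends \cite{DIMM,HM,GS,Lea}. Large radial data on Euclidean and hyperbolic space were recently treated in \cite{CN}.

Albanese and Rigoli \cite{AR1,AR2} proposed to give up models at infinity and work on general complete manifolds. Their results, like those of \cite{BAS}, concern the scalar equation alone. The closest work on the coupled system is by Avalos, Lira and Marque \cite{ALM}. They obtain solutions with bounded $u$ when $g$ has bounded geometry, the vector Laplacian $\DL=\dv\circ\LL$ has a spectral gap, $d\tau\in L^2\cap L^p$, and the data are small compared with $\tau^2$.

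We show that existence, and completeness of $\widehat g$, require none of these conditions. \emph{If $M$ is noncompact and $b>0$, the system can always be solved.} In vacuum the only requirement is that $\tau$ has no zeros. In particular, whatever obstructs the method on a closed manifold with $\tau>0$ disappears when one point is removed.

The mechanism is as follows. The scalar equation bounds $u^N$ by $\LL W$ in weighted $L^2$ norms. Because it is superlinear, the multiplicative constant in this bound does not depend on how steep the weight is. On the other hand, on a noncompact manifold we construct steep weights for which $\DL$ has a right inverse of arbitrarily small norm. Together these two facts close the a priori estimate, whatever the size of $d\tau/\tau$. Our weights are constant near the boundary and on many small balls. The first property accommodates the boundary condition. The second lets us make $\LL W$, and hence $u$, as large as completeness requires.

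\section{The geometric setting and main results}
Throughout, $(M,g)$ is smooth, connected and noncompact, $m\geq3$, and each component of $\partial M$ is compact. There may be no such components, or infinitely many. The metric $g$ need not be complete. We write $\inn M=M\setminus\partial M$. Open sets may meet $\partial M$, and fields in $C_c^\infty$ need not vanish there. Vectors are identified with one-forms, and $\|\cdot\|$ is the $L^2$ norm.

The data $a,b,\pi,\sigma,\xi,J,V$ are smooth, and $\sigma$ need not be divergence-free. The only assumption on $\gamma\in C^\infty(\partial M\times(0,\infty))$ is the defocusing condition
\begin{equation}\label{mono}
t\mapsto\gamma(\cdot,t)/t\quad\text{is non-increasing.}
\end{equation}

\begin{thmA}
Assume $b>0$. For every positive continuous function $f$ on $M$, problem \eqref{sys} has a smooth solution $(u,W)$ with $u\ge f$.
\end{thmA}

For the coefficients \eqref{coef} and the horizon boundary conditions of \cite{Ma1,HT}, this has the following consequence.

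\begin{corB}
Let $g,\sigma,\tau,\psi,\pi,\mathcal U$ be smooth, with $\frac{m-1}{m}\tau^2>2\,\mathcal U(\psi)$ on $M$ and $\tau\le0$ on $\partial M$. Then the Einstein-scalar field constraints have a smooth solution of the form \eqref{phys} for which $\widehat g$ is complete and $\partial M$ is marginally trapped. In vacuum this applies, after a choice of time orientation, to every $g$, every $\sigma$ and every nowhere vanishing $\tau$.
\end{corB}

Completeness is meant in the sense of metric spaces. Marginally trapped means that the null expansion towards $M$ vanishes and the other one is non-positive.

The coefficient $b$ may change sign in regions where the mean curvature is constant. As in \cite{AR2}, put $B_0=\{b\le0\}$ and $b_\theta=b_+-\theta b_-$.

\begin{thmC}
Assume that $B_0$ is compact and disjoint from $\supp\xi$. Assume also that it lies in a smooth open set $\Omega_0\subset\subset\inn M$ on which the first Dirichlet eigenvalue of $-c_m\Delta+a$ is positive. For every positive continuous $f$ there is $\theta_0\in(0,1]$ such that, for $0\le\theta\le\theta_0$, problem \eqref{sys} with $b_\theta$ in place of $b$ has a $C^2$ solution with $u\ge f$.
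\end{thmC}

\begin{rmk}
Some condition on $B_0$ is necessary, since $u$ is a positive supersolution of $-c_m\Delta+a$ in the interior of $B_0$.
\end{rmk}

\begin{rmk}
Since $f$ is arbitrary, the solutions are not unique. We claim no upper bound at infinity, and in general there is no solution with bounded $\LL W$, even near CMC. Take $M=\mathbb R\times\mathbb S^{m-1}$ with the complete metric $(1+t^2)^{-1}(dt^2+g_{\mathbb S^{m-1}})$, and the vacuum data $\sigma=0$, $\tau=1+\ep\tanh t$. As $\partial_t$ is conformal Killing, the flux of $\LL W(\partial_t,\cdot)$ through $\{t\}\times\mathbb S^{m-1}$ is strictly increasing in $t$. If $\LL W$ were bounded, this flux would tend to zero at both ends.
\end{rmk}

The growth can however be confined to a single end, with standard asymptotics elsewhere. We prove this for hyperboloidal data. Let $(\widetilde M,g)$ be connected and asymptotically hyperbolic. That is, $\widetilde M$ is the interior of a compact manifold with boundary defining function $x$, and $x^2g$ extends to a smooth metric for which $|dx|=1$ on $\{x=0\}$.

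\begin{thmD}
Let $\tau>0$ and let $\sigma$ be trace-free and divergence-free on $\widetilde M$, both smooth, with
\[
|\sigma|+|\tau-m|+|\nabla\tau|+|\nabla^2\tau|=O(x^\delta),\qquad \tfrac{m-1}2<\delta<m .
\]
For any $o\in\widetilde M$, the vacuum system has a smooth solution on $M=\widetilde M\setminus\{o\}$ such that $\widehat g$ is complete, and $u=1+O(x)$ and $|W|+|\nabla W|=O(x^\delta)$ as $x\to0$.
\end{thmD}

We use two standard facts about $\LL$, both valid for $m\ge3$. The first is the trace-free Korn inequality \cite{Da}: for each compact $Q\subset M$,
\begin{equation}\label{korn}
\|X\|_{H^1}\le C_Q\left(\|\LL X\|+\|X\|\right)\qquad\text{if }\supp X\subset Q .
\end{equation}
The second is that $\DL$ with the boundary operator $\LL W(\nu,\cdot)$ is an elliptic boundary problem \cite{Ma1}. Its weak solutions therefore satisfy local $W^{2,p}$ and Schauder estimates up to $\partial M$ \cite{ADN}.

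\section{A local Carleman estimate}
The ideas in this section are classical: convexified weights \cite{FI,El}, estimates in negative norms \cite{IP}, and the reduction of a Lam\'e system to Laplace equations for a field and its divergence (see \cite{LNUW}). We give full proofs because we need constants that are uniform over a large class of weights.

\begin{defi}
Let $\Lambda\ge1$. A smooth function $\chi$ on $[0,\infty)$ with $\chi'=e^h$ is \emph{$\Lambda$-admissible} on a set if, on that set,
\[
h'\ge\Lambda\qquad\text{and}\qquad|h^{(k)}|\le e^{h/10}\quad(1\le k\le4).
\]
In particular $\chi'\ge\Lambda^{10}$ there.
\end{defi}

Fix open sets $U''\subset\subset U'\subset\subset U\subset\subset\inn M$, with $\overline U$ in a coordinate chart. Fix a smooth function $\varphi$ with $\varphi\geq0$ and $d\varphi\ne0$ on $\overline U$. Let $\chi$ be $\Lambda$-admissible on $\varphi(\overline U)$, and put
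\[
s=\chi'(\varphi),\qquad\rho=e^{\chi(\varphi)}.
\]
In this section $\Lambda\ge\Lambda_0$. The positive constants $\Lambda_0,c,C$ depend only on $g$, $\varphi$ and the three open sets.

\begin{lem}\label{scal}
Let $|q|\le2$. Let $w,G_0,G_1,G_2\in L^2$ vanish outside $U'$, with $G_i\ge0$, and suppose
\[
\Big|\int w\Delta z\Big|\le\sum_{i=0}^2\int G_i|\nabla^iz|\qquad\text{for all }z\in C_c^\infty(M).
\]
Then $\Lambda^{1/2}\|s^{q+3/2}\rho w\|\le C\sum_i\|s^{q+i}\rho G_i\|$.
\end{lem}

\begin{proof}
Let $\chi_q=\chi+qh$ and $\Phi=\chi_q(\varphi)$, so that $e^\Phi=s^q\rho$. Admissibility gives $s/2\le\chi_q'\le2s$, $\chi_q''\ge\Lambda s/2$ and $|\chi_q^{(k)}|\le Cs^2$ for $1\le k\le4$. Hence on $U$
\[
\nabla^2\Phi\ge-Csg,\qquad\nabla^2\Phi(\nabla\Phi,\nabla\Phi)\ge c\Lambda s^3,\qquad|\Delta^2\Phi|+|\Delta s|\le Cs^2 .
\]
For $y\in C_c^\infty(U)$ and $v=e^\Phi y$, write $e^\Phi\Delta y=P_1v+P_2v$, where
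\[
P_1v=\Delta v+|\nabla\Phi|^2v,\qquad P_2v=-2\g{\nabla\Phi}{\nabla v}-(\Delta\Phi)v.
\]
Integration by parts gives
\[
2\int P_1v\,P_2v=\int4\nabla^2\Phi(\nabla v,\nabla v)+\left(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\right)v^2,
\]
\[
\int s|\nabla v|^2=-\int svP_1v+\int\left(s|\nabla\Phi|^2+\tfrac12\Delta s\right)v^2 .
\]
By the first identity, $\|e^\Phi\Delta y\|^2\ge\|P_1v\|^2+c\Lambda\int s^3v^2-C\int s|\nabla v|^2$. By the second, $C\int s|\nabla v|^2\le\|P_1v\|^2+C'\int s^3v^2$. For $\Lambda_0$ large it follows that
\begin{equation}\label{carl}
\Lambda^{1/2}\|s^{3/2}e^\Phi y\|\le C\|e^\Phi\Delta y\| .
\end{equation}

Put $I=\|s^{3/2}e^\Phi w\|$. By \eqref{carl}, the functional $e^\Phi\Delta y\mapsto\int s^3e^{2\Phi}wy$ has norm at most $C\Lambda^{-1/2}I$ on a subspace of $L^2(U)$. So there is $z\in L^2(U)$ with
\[
\Delta z=s^3e^{2\Phi}w\ \text{ in }U,\qquad\|e^{-\Phi}z\|\le C\Lambda^{-1/2}I .
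\]
Since $s\ge\Lambda$, we also have $\|s^{-2}e^{-\Phi}\Delta z\|\le\Lambda^{-1/2}I$.

Now $|\nabla(1/s)|\le Cs^{-9/10}$ and $|\nabla\Phi|\le Cs$. Thus for $p\in U'$ the ball of centre $p$ and radius $2/s(p)$ lies in $U$, and on it $s$ and $e^\Phi$ are comparable to their values at $p$. We apply the rescaled interior $H^2$ estimate on these balls and sum over a cover of bounded overlap, obtaining
\[
\sum_{i=0}^2\|s^{-i}e^{-\Phi}\nabla^iz\|_{L^2(U')}\le C\Lambda^{-1/2}I .
\]
By density the hypothesis applies to this $z$. Therefore
\[
I^2=\int w\Delta z\le C\Lambda^{-1/2}I\sum_i\|s^ie^\Phi G_i\|.\qedhere
\]
\end{proof}

Write $|Y|_1=(|Y|^2+|\nabla Y|^2)^{1/2}$. We say that a non-negative $F\in L^2_{loc}$ \emph{controls} a smooth vector field $X$ if
\[
\Big|\int\g{\LL X}{\LL Y}\Big|\le\int F|Y|_1\qquad\text{for all }Y\in C_c^\infty .
\]
Let $0\le\zeta\le1$ be smooth, with $\supp d\zeta$ compact in $\inn M$. If $F$ controls $X$, then
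\begin{equation}\label{cut}
\zeta F+C_\zeta(F+|X|)\mathbf 1_{\supp d\zeta}\quad\text{controls }\zeta X .
\end{equation}
Indeed, writing $\LL(\zeta X)=\zeta\LL X+d\zeta\odot X$, we have
\[
\int\g{\LL(\zeta X)}{\LL Y}=\int\g{\LL X}{\LL(\zeta Y)}+\g{d\zeta\odot X}{\LL Y}+2\g{X}{\dv(d\zeta\odot Y)} .
\]

\begin{pro}\label{loc}
If $F$ controls $X$, then
\[
\|\rho X\|_{L^2(U'')}\le C\Lambda^{-1}\|\rho(F+|X|)\|_{L^2(U)} .
\]
\end{pro}

\begin{proof}
Take a cut-off $\zeta\in C_c^\infty(U')$ equal to $1$ on $U''$. Put $X'=\zeta X$, $w=\dv X'$ and $G=(F+|X|)\mathbf 1_{U'}$. By \eqref{cut},
\[
\Big|\int\g{X'}{\DL Y}\Big|\le C\int G|Y|_1,\qquad\text{where}\quad\DL Y=\Delta Y+\left(1-\tfrac2m\right)\nabla\dv Y+\Ric(Y).
\]
First take $Y=\nabla z$. Then $\DL Y=(2-\frac2m)\nabla\Delta z+2\Ric(\nabla z)$, so
\[
\Big|\int w\Delta z\Big|\le C\int G(|\nabla z|+|\nabla^2z|).
\]
Lemma \ref{scal} with $q=-2$ gives $\|s^{-1/2}\rho w\|\le C\Lambda^{-1/2}\|\rho G\|$.

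Next take $Y=zE$, where $E$ is a member of an orthonormal frame on $\overline U$. Integrating the term $\nabla\dv Y$ by parts, we find
\[
\Big|\int\g{X'}{E}\Delta z\Big|\le C\int(G+|w|)(|z|+|\nabla z|).
\]
Lemma \ref{scal} with $q=-3/2$ now gives
\[
\Lambda^{1/2}\|\rho X'\|\le C\|s^{-1/2}\rho(G+|w|)\|\le C\Lambda^{-1/2}\|\rho G\|.\qedhere
\]
\end{proof}

\section{Construction of a weight}
Following H\"ormander's $L^2$ method \cite{Ho}, we take a rapidly growing convex function of an exhaustion. Critical points are handled with two phases, a device of Burq \cite{Bu}. The weight will be constant on certain sets, which we now describe. Let $\omega$ be a continuous function on $M$ with $\omega\ge\omega_0$ for some constant $\omega_0\in(0,1]$.

\begin{defi}
An open set $U$ is \emph{$\omega$-thin} if
\[
\big(\sup_U\omega\big)\,\|X\|\,\|X\|_{H^1}\le\tfrac1{10}\|\LL X\|^2\qquad\text{for all }X\in C_c^\infty(U).
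\]
A \emph{system of wells} is a locally finite family of disjoint $\omega$-thin open sets $U_i$, with closed sets $D_i\subset U_i$, such that:
\begin{itemize}
\item each $D_i$ is a component of $\partial M$, or a closed region in $\inn M$ with compact smooth boundary;
\item every component of $\partial M$ is among the $D_i$;
\item the manifold $M'$ obtained by removing the interiors of the regions is connected and noncompact.
\end{itemize}
\end{defi}

Every interior point and every component of $\partial M$ has an $\omega$-thin neighbourhood. This follows from \eqref{korn} and the inequality $\|X\|\le Cr\|\nabla X\|$ for fields supported in a ball of radius $r$ or a collar of width $r$.

\begin{pro}\label{weight}
Given a system of wells, there are smooth functions $0\le\zeta_i\le1$, supported in $U_i$, equal to $1$ near $D_i$ and with $\supp d\zeta_i$ compact, having the following property. For every continuous function $\lambda\ge1$ there are a locally Lipschitz function $\rho\ge1$ and constants $\rho_i$ such that:
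\begin{enumerate}
\item[(i)] $\rho=\rho_i$ on $D_i$, $\rho\ge\rho_i$ on $\supp\zeta_i$, and $\rho\ge\lambda\rho_i$ on $\supp d\zeta_i$.
\item[(ii)] $\lambda(1+|\nabla\log\rho|)^m\le\rho$ almost everywhere outside the noncompact $D_i$.
\item[(iii)] Let $\HH$ be the Hilbert space of vector fields with norm $\|W\|_\HH=\|\,|W|_1/\rho\,\|$. There is a linear map $T$ into $\HH$, defined on the one-forms $\Xi$ with $\Xi/(\omega\rho)\in L^2$, such that $W=T\Xi$ solves weakly $\DL W=\Xi$, $\LL W(\nu,\cdot)=0$, and
\[
\|T\Xi\|_\HH\le\|\Xi/(\omega\rho)\| .
\]
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: the phases.} Every connected noncompact Riemannian manifold without boundary has a smooth strictly subharmonic exhaustion \cite{GW}. Apply this to the double of $M'$ (to $M'$ itself if it has no boundary), with an auxiliary metric that is a product near $\partial M'$, and average over the reflection. A small perturbation in the strong $C^2$ topology then gives a Morse exhaustion $\varphi_0\ge2$ of $M'$ with positive inward derivative along $\partial M'$. It is still strictly subharmonic, so it has no local maximum.

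Choose closed collars $C_i\subset U_i$ of $D_i\cap M'$ in $M'$, with coordinate $r\in[0,1]$, so narrow that $\partial_r\varphi_0>0$ on them. Put $t_i=\min_{C_i}\varphi_0-1$. On $C_i$ subtract from $\varphi_0$ a non-increasing function of $r$ that vanishes for $r\ge\frac12$ and is large at $r=0$. We obtain a function $\varphi_1$ with no critical points in the collars and
\[
\varphi_1<t_i\ \text{ at }r=0,\qquad\varphi_1\ge t_i+1\ \text{ for }\tfrac12\le r\le1 .
\]
Let $\zeta_i$ equal $1$ on $D_i\cup\{r\le\frac12\}$ and have support in $D_i\cup\{r<1\}$.

Around the critical points $p$ of $\varphi_1$ take a locally finite family of disjoint balls that miss the collars. In each choose $p'$ with $\varphi_1(p')>\varphi_1(p)$. Let $\Theta$ be a diffeomorphism supported in these balls that exchanges each $p$ with $p'$, and put $\varphi_2=\varphi_1\circ\Theta$. At a critical point of either $\varphi_1$ or $\varphi_2$, the other function is strictly larger. Define
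\[
\Psi=t_i\ \text{ on }D_i,\qquad\Psi=\max(t_i,\varphi_1)\ \text{ on }C_i,\qquad\Psi=\max(\varphi_1,\varphi_2)\ \text{ elsewhere}.
\]
Then $\Psi\ge1$ is locally Lipschitz, and it is proper on the union of $M'$ and the compact $D_i$. The manifold is covered by the closed sets
\[
P_i=(D_i\cup C_i)\cap\{\Psi=t_i\},\qquad Z_l=M'\cap\{\Psi=\varphi_l\}\quad(l=1,2).
\]
We have $\zeta_i=1$ on $P_i$. The set $Z_l$ misses $\partial M'$ and the critical points of $\varphi_l$. Hence $Z_l$ is covered by sets $U_\alpha''\subset\subset U_\alpha\subset\subset\inn M'$ as in Section 3, where the $U_\alpha$ are locally finite and
\[
d\varphi_l\ne0,\qquad\Psi-1\le\varphi_l\le\Psi\qquad\text{on }\overline U_\alpha .
\]
We use distinct indices $\alpha$ for $l=1$ and $l=2$.

\emph{Step 2: the global estimate.} Given a locally bounded function $\Lambda(t)\geq1$, Lemma \ref{chi} provides a function $\chi$ that is $\Lambda(t)$-admissible at every $t\ge0$, with $\Lambda^{10}\le\chi'\le\chi^2$ and $\chi>0$. Put
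\[
\rho=e^{\chi(\Psi)},\qquad\rho_i=e^{\chi(t_i)} .
\]
Each requirement below is a lower bound for $\Lambda$ on a compact interval. By properness, any bounded interval is concerned by only finitely many of them, so they can all be met.

Property (i) holds if $\Lambda$ is large on each $[t_i,t_i+1]$. Property (ii) holds if $\Lambda$ is large on each unit interval, because $|\nabla\log\rho|\le\chi(\Psi)^2|\nabla\Psi|$.

Fix positive numbers $\delta_\alpha,\delta_i$ with total sum at most $\omega_0/10$. Let $X\in C_c^\infty$ be controlled by $F$, with $\rho F\in L^2$. On $U_\alpha$ we have $e^{\chi(\varphi_l)}\le\rho$, with equality on $Z_l$. If $\Lambda$ is large on $\varphi_l(\overline U_\alpha)$, Proposition \ref{loc} therefore gives
\[
\|\omega\rho X\|_{L^2(Z_l\cap U_\alpha'')}\le\delta_\alpha\|\rho(F+|X|)\| .
\]
Next use \eqref{cut} with $\zeta=\zeta_i$ and $Y=\zeta_iX$. By thinness,
\[
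10\,\|\omega\zeta_iX\|\le\|\zeta_iF\|+C_{\zeta_i}\big\|F+|X|\big\|_{L^2(\supp d\zeta_i)} .
\]
Multiply by $\rho_i$. If $\Lambda$ is large on $[t_i,t_i+1]$, the ratio $\rho_i/\rho$ is as small as we wish on $\supp d\zeta_i$. Hence
\[
\|\omega\rho X\|_{L^2(P_i)}\le\tfrac1{10}\|\rho F\|_{L^2(U_i)}+\delta_i\|\rho(F+|X|)\| .
\]
None of these choices depends on $X$ or $F$. Since the $U_i$ are disjoint, Minkowski's inequality gives $\|\omega\rho X\|\le\frac2{10}\|\rho F\|+\frac1{10}\|\omega\rho X\|$. Therefore
\begin{equation}\label{glob}
\|\omega\rho X\|\le\tfrac12\|\rho F\| .
\end{equation}

\emph{Step 3: duality.} For $X\in C_c^\infty$ let $R_X\in\HH$ represent the functional $Y\mapsto\int\g{\LL X}{\LL Y}$. Then $F=\rho^{-2}|R_X|_1$ controls $X$, and $\|\rho F\|=\|R_X\|_\HH$. By \eqref{glob},
\[
\Big|2\int\Xi(X)\Big|\le\|\Xi/(\omega\rho)\|\,\|R_X\|_\HH .
\]
So $R_X\mapsto-2\int\Xi(X)$ is a well defined bounded functional. Let $T\Xi$ be its representative in the closure of $\{R_X\}$. It satisfies the stated bound, and $\int\g{\LL T\Xi}{\LL X}=-2\int\Xi(X)$ for all $X\in C_c^\infty$. This is the weak form of the boundary problem.
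\end{proof}

\section{Estimates for the Lichnerowicz equation}
We work under the hypotheses of Theorem C, allowing $B_0=\Omega_0=\emptyset$. By the spectral hypothesis, the problem
\begin{equation}\label{y}
-c_m\Delta y+ay=1\ \text{ in }\Omega_0,\qquad y=1\ \text{ on }\partial\Omega_0
\end{equation}
has a positive solution. Exhaust $M$ by compact connected smooth domains $M_j\supset\overline\Omega_0$. We choose them so that $\partial M_j$ is the disjoint union of a nonempty closed hypersurface $\partial_0M_j\subset\inn M$ and a union $\partial_1M_j$ of components of $\partial M$. For a locally H\"older continuous tensor $A$ on $M$ and a H\"older continuous function $0\le\beta\le1$ on $M_j$, consider
\begin{equation}\label{lich}
\begin{cases}
-c_m\Delta u+au+b_+u^{N-1}=(|A|^2+\pi^2)u^{-N-1}+\beta&\text{in }M_j,\\
c_m\partial_\nu u=\gamma(\cdot,u)\ \text{ on }\partial_1M_j,\qquad u=1\ \text{ on }\partial_0M_j .
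\end{cases}
\end{equation}

\begin{lem}\label{exist}
Problem \eqref{lich} has a unique positive solution $u\in C^2(M_j)$. For $p<\infty$, the quantities $\sup u^{-1}$ and $\|u\|_{W^{2,p}}$ are bounded in terms of $j$, $p$, the data and $\sup_{M_j}|A|$.
\end{lem}

\begin{proof}
For $C$ large, let $v$ solve $-c_m\Delta v+Cv=0$, with $c_m\partial_\nu v=-Cv$ on $\partial_1M_j$ and $v=1$ on $\partial_0M_j$. Then $0<v\le1$, and $v$ is a subsolution by \eqref{mono}.

Take a smooth $y_1>0$ that equals $y$ near $B_0$ and satisfies $c_m\partial_\nu y_1\ge\gamma(\cdot,1)y_1$ on $\partial_1M_j$. For large $t$, the function $ty_1\ge1$ is a supersolution. Near $B_0$ this follows from \eqref{y}, and elsewhere the term $b(ty_1)^{N-1}$ dominates. Monotone iteration \cite{Am} and elliptic estimates give existence and the bounds.

Let $u_1,u_2$ be positive $C^1$ weak solutions. Test the equation for $u_k$ with $(u_1^2-u_2^2)/u_k$ and subtract. The monotonicity of the nonlinearities gives
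\[
\int(u_1^2+u_2^2)|\nabla\log(u_1/u_2)|^2\le0,
\]
so $u_1=u_2$.
\end{proof}

The next lemma combines the test functions of \cite{DGH} with the localization of \cite{Br}. What matters is that $\nabla\eta$ does not multiply $A$.

\begin{lem}\label{upper}
For each $p\ge2$ there is a positive continuous function $k_p$ on $M\setminus B_0$, independent of $j,A,\beta$, such that
\[
\int_{M_j}u^{pN}\eta^{pm}\le\int_{M_j}k_p\left[(1+|A|^p)\eta^{pm}+|\nabla\eta|^{pm}\right]
\]
for every locally Lipschitz $\eta\ge0$ that vanishes near $B_0$. If $\partial M=\emptyset$ and $a,\pi,b,1/b,\nabla b$ are bounded, $k_p$ can be taken constant.
\end{lem}

\begin{proof}
Put $\bar u=\max(u,1)$, $\ell=(p-1)N+1$ and $w=\eta^{pm}/b$. We test \eqref{lich} with $(\bar u^\ell-1)w$, which vanishes on $\partial_0M_j$. Fix a smooth vector field $Z$ on $M$ with $\g Z\nu\ge|\gamma(\cdot,1)|$ on $\partial M$. By \eqref{mono}, the boundary term is at most
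\[
\int_{\partial_1M_j}\g Z\nu(\bar u^{\ell+1}-1)w=\int_{M_j}\dv\left((\bar u^{\ell+1}-1)wZ\right).
\]
The terms linear in $\nabla\bar u$ are absorbed by $c_m\ell\int\bar u^{\ell-1}|\nabla\bar u|^2w$, by Cauchy's inequality. What remains is
\[
\int_{M_j}\bar u^{pN}\eta^{pm}\le\int_{M_j}k\left[|A|^2\bar u^{(p-2)N}\eta^{pm}+\bar u^{\ell+1}\eta^{pm-2}(\eta^2+|\nabla\eta|^2)\right].
\]
Here $k$ depends only on $m$, $p$ and the pointwise sizes of $a,\pi,b,1/b,\nabla b,Z,\nabla Z$. Since $N-2=2N/m$, we have
\[
\bar u^{\ell+1}\eta^{pm-2}=(\bar u^{pN}\eta^{pm})^{1-\frac2{pm}} .
\]
Young's inequality concludes the proof.
\end{proof}

We shall use the local maximum principle in the following form. Let $Q'$ be a compact neighbourhood of a compact set $Q$. Suppose that a Lipschitz function $v\ge0$ satisfies weakly $-\Delta v\le C(1+v)$ in $Q'$ and $\partial_\nu v\le C(1+v)$ on $Q'\cap\partial M$. Then for all small $r$,
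\begin{equation}\label{LM}
\sup_Qv\le C'\left(r^{-m/2}\|v\|_{L^2(Q')}+r^{1/2}\right),
\end{equation}
where $C'$ and the range of $r$ do not depend on $v$. This is \cite[Theorem 8.17]{GT}. At $\partial M$ one first writes the boundary integral as a divergence, as above, and reflects in Fermi coordinates.

\begin{lem}\label{lower}
Let $f$ be continuous, let $\Gamma\subset M$ be closed, and let $\Omega\supset\Gamma$ be open. There is a continuous function $\mu\ge1$ on $M$ with the following property. If
\begin{equation}\label{bad}
\int_{\Omega\cap\{|A|<\mu\}}\mu\le1,
\end{equation}
then $u\ge f$ on any given compact subset of $\Gamma$, for all $j$ beyond an index that depends only on that subset.
\end{lem}

\begin{proof}
Cover $\Gamma$ by compact sets $Q$ with locally finite compact neighbourhoods $Q'\subset\Omega$. Fix one of them and a cut-off $\zeta\in C_c^\infty$ equal to $1$ on $Q'$. Let $j$ be so large that $\supp\zeta\subset M_j\setminus\partial_0M_j$. Put $\kappa=2\max(1,\max_Qf)$ and $v=(\kappa-u)_+$. Where $v>0$, \eqref{lich} and \eqref{mono} give
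\[
-c_m\Delta v+\kappa^{-N-1}|A|^2\le|a|\kappa+b_+\kappa^{N-1},\qquad c_m\partial_\nu v\le|\gamma(\cdot,\kappa)| .
\]
Testing with $\zeta^2v$ and using $v\le\kappa$, we get $\int_{Q'}|A|^2v\le C$, with $C$ independent of $j,A,\beta$. If $\mu\ge\mu_Q$ on $Q'$ for a constant $\mu_Q$, then \eqref{bad} yields
\[
\int_{Q'}v^2\le C\kappa\mu_Q^{-2}+\kappa^2\mu_Q^{-1}.
\]
Apply \eqref{LM}, choosing first $r$ small and then $\mu_Q$ large. We obtain $v\le\kappa/2$, hence $u\ge f$, on $Q$. Any continuous $\mu\geq 1$ with $\mu\geq\mu_Q$ on every $Q'$ will do.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems A and C]
If $W_1=0$ and $\nabla_\nu W_1=Z$ on $\partial M$, then $\LL W_1(\nu,\cdot)=Z+(1-\frac2m)\g Z\nu\nu$, which is an invertible function of $Z$. Replacing $\sigma$ by a suitable $\sigma+\LL W_1$, we may therefore assume $\sigma(\nu,\cdot)=V$. Put $\ep=1/200$.

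\emph{Step 1: choice of the weight.} The order of the choices matters. First take $\mu$ from Lemma \ref{lower}, with $\Gamma=\Omega=M$. Next take a small smooth $\eta_0\ge0$ that vanishes near $B_0$ and is positive on $\supp\xi$. Then take a large continuous $\omega\ge1$. We choose them so that
\begin{gather}
k_2\eta_0^{2m}\le1,\qquad|\xi|\le\ep\omega\eta_0^m,\label{c1}\\
\int k_2\mu^2\eta_0^{2m}\le1,\qquad\int\mu^2\omega^{-2}\le\ep^2 .\label{c2}
\end{gather}

Call an open set $U\subset\subset\inn M$ \emph{good} if it is $\omega$-thin, if $\sup_U\mu\le2\inf_U\mu$, and if it carries a smooth vector field $Y$ with
\[
1\le|\LL Y|\le2,\qquad|\DL Y|\le1 .
\]
Every interior point has a good neighbourhood: take $Y=y^1\partial/\partial y^2$ in normal coordinates $(y^1,\dots,y^m)$. Open subsets of good sets are good. Apply Vitali's covering theorem in each layer of an exhaustion, keeping finitely many balls in each. This gives a locally finite family of disjoint smooth closed balls $D_i$, each contained in a good set, with
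\begin{equation}\label{vit}
\int_{M\setminus\bigcup D_i}\mu\le\tfrac12 .
\end{equation}
Removing these balls leaves a connected noncompact manifold. With the components of $\partial M$ and small neighbourhoods $U_i$, they form a system of wells. For the balls we take $U_i$ good, with vector field $Y_i$.

Apply Proposition \ref{weight}, with $\lambda$ still to be chosen. Summing over the balls, put
\[
W_0=\sum_i4\big(\sup_{U_i}\mu\big)\rho_i\zeta_iY_i,\qquad\Xi_0=J-\dv\sigma-\DL W_0,\qquad\eta=\eta_0\rho^{-1/m}.
\]
The field $W_0$ is smooth and vanishes near $\partial M$. By (i), the terms of $\LL W_0/\rho$ and $\DL W_0/\rho$ that contain derivatives of $\zeta_i$ are at most $C(i)/\lambda$, with $C(i)$ independent of $\lambda$. By (ii), $\rho\ge\lambda$ and $|\nabla\eta|^{2m}\le(\eta_0+|\nabla\eta_0|)^{2m}\lambda^{-2}$. So we can fix $\lambda$ such that
\[
|\LL W_0|\le17\mu\rho,\qquad|\Xi_0|\le10\mu\rho,\qquad\int k_2|\nabla\eta|^{2m}\le1,\qquad\|\sigma/\rho\|\le\tfrac14 .
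\]
With \eqref{c2}, and since $1+2\cdot17^2+1=580$, these bounds imply
\begin{equation}\label{c3}
\begin{gathered}
\int k_2\left[(1+2|\LL W_0|^2)\eta^{2m}+|\nabla\eta|^{2m}\right]\le625,\\
\|\Xi_0/(\omega\rho)\|\le10\ep,\qquad\|\sigma/\rho\|\le\tfrac12 .
\end{gathered}
\end{equation}
Moreover, $|\LL W_0|\ge4\mu\rho$ on the balls $D_i$.

\emph{Step 2: approximate solutions.} Fix $j$ and $\theta\in[0,1]$. For $v\ge0$ in $C^1(M_j)$ put
\[
W=W_0+T\left(\Xi_0+\mathbf 1_{M_j}\min(v,j)^N\xi\right),\qquad A=\sigma+\LL W,\qquad\beta=\min(\theta b_-v^{N-1},1).
\]
Elliptic estimates bound $W$ in $W^{2,p}(M_j)$ for all $p<\infty$, independently of $v$. Let $u$ solve \eqref{lich}. By Lemma \ref{exist}, the map $v\mapsto u$ has relatively compact image in $C^1(M_j)$. It is continuous by compactness and uniqueness. Schauder's theorem gives a fixed point $u_j$, with associated $W_j$ and $A_j$.

\emph{Step 3: the a priori estimate.} Put
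\[
E=A_j-\LL W_0,\qquad I_1=\|E/\rho\|,\qquad I_2=\|u_j^N\eta^m\|_{L^2(M_j)} .
\]
Both norms are finite. Lemma \ref{upper} with $p=2$, together with \eqref{c1} and \eqref{c3}, gives $I_2^2\le625+2I_1^2$. Hence $I_2\le25+2I_1$. On the other hand, Proposition \ref{weight}(iii), \eqref{c1} and \eqref{c3} give
\[
\|W_j-W_0\|_\HH\le10\ep+\ep I_2\le\ep(35+2I_1).
\]
Since $|\LL W|\le2|\nabla W|$, it follows that $I_1\le\frac12+2\ep(35+2I_1)$. By the choice of $\ep$,
\begin{equation}\label{apriori}
I_1\le1,\qquad\|W_j-W_0\|_\HH\le1 .
\end{equation}

At a point of a ball $D_i$ where $|A_j|<\mu$, we have $|E|\ge3\mu\rho$, so $\mu\le|E/\rho|^2/9$. Together with \eqref{vit} this proves \eqref{bad}. Thus $u_j\ge f$ on any compact set, for $j$ large.

\emph{Step 4: passage to the limit.} All bounds in this step are independent of $j$ and $\theta$. By \eqref{apriori}, $W_j$ is bounded in $W^{1,2}_{loc}$. Suppose it is bounded in $W^{1,p}_{loc}$ for some $p\geq2$. Lemma \ref{upper}, with compactly supported cut-offs, bounds $u_j^N$ in $L^p_{loc}(M\setminus B_0)$. Hence $u_j^N\xi$ is bounded in $L^p_{loc}(M)$, and $W_j$ in $W^{2,p}_{loc}$. After finitely many uses of the Sobolev embedding, $W_j$ is bounded in $W^{2,p}_{loc}$ for every $p<\infty$. In particular $A_j$ is locally bounded.

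Now \eqref{LM}, applied to $(u_j-1)_+$, bounds $u_j$ locally on $M\setminus B_0$, and so on $\partial\Omega_0$. On $\Omega_0\cap\{u_j>1\}$ we have $-c_m\Delta u_j+au_j\le C$. Take $t\ge C$ with $ty\ge1$ in $\Omega_0$ and $t\ge u_j$ on $\partial\Omega_0$. The maximum principle, valid by the spectral hypothesis, gives $u_j\le ty$ in $\Omega_0$. Choose $\theta_0$ with $\theta_0b_-(ty)^{N-1}\le1$ on $B_0$. For $\theta\le\theta_0$ we then have $\beta=\theta b_-u_j^{N-1}$.

On each compact set the other truncations are also inactive for large $j$, and $u_j$ is bounded above and away from zero. By elliptic estimates a subsequence converges in $C^2_{loc}(M)$ to a solution with $u\ge f$. When $b>0$ all coefficients are smooth, and so is the solution.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $H=\dv_{\partial M}\nu$. Apply Theorem A to the coefficients \eqref{coef}, with $V=0$ and
\[
\gamma(\cdot,t)=-2Ht+2\tfrac{m-1}m\tau\,t^{N/2}.
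\]
Condition \eqref{mono} holds because $\tau\le0$ on $\partial M$. Choose $f$ with $f^{N-2}\ge|\nabla\varphi|^2$ for some smooth proper function $\varphi$. Then $\varphi$ is $1$-Lipschitz for $\widehat g$, so $\widehat g$ is complete. On $\partial M$,
\[
\widehat H=u^{-N/2}\left(Hu+\tfrac{c_m}2\partial_\nu u\right)=\tfrac{m-1}m\tau=\operatorname{tr}_{\partial M}\widehat K .
\]
The null expansion towards $M$ is $\operatorname{tr}_{\partial M}\widehat K-\widehat H=0$. The other one is $2\frac{m-1}m\tau\le0$.
\end{proof}

\begin{proof}[Proof of Theorem D]
On $\widetilde M$ the operator $\DL$ is an isomorphism $H^2\to L^2$, and also $x^\delta C^{2,\alpha}\to x^\delta C^{0,\alpha}$ for $-1<\delta<m$. This follows from \cite[Theorem C and Proposition G]{Lee} and the absence of $L^2$ conformal Killing fields \cite[Appendix B]{GS}. With Bochner's formula, it gives $\omega_0\in(0,1]$ such that $\omega_0\|X\|_{H^1}^2\le\frac1{10}\|\LL X\|^2$ for all $X\in C_c^\infty$. Here $B_0=\emptyset$, the $k_p$ are constant, and $|\xi|\le C_0x^\delta$ for some $C_0>0$.

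We make the hyperbolic end a well. On $U_0=\{x<t\}$ put
\[
\omega=\omega_0,\qquad\eta_0^m=C_0x^\delta/(\ep\omega_0),
\]
and let $D_0=\{x\le t/2\}$. The set $U_0$ is $\omega$-thin. Since $x^\delta\in L^2$ and $|\nabla x|\le Cx$, for $t$ small we have $o\notin\overline U_0$, the set $M\setminus D_0$ is connected, and
\[
\sup_{U_0}k_2\eta_0^{2m}<1,\qquad\int_{U_0}k_2\left(\eta_0^{2m}+|\nabla\eta_0|^{2m}\right)\le1,\qquad\|\sigma\|_{L^2(U_0)}\le\tfrac14 .
\]
Apply Lemma \ref{lower} with $\Omega=M\setminus\overline U_0$, with $\Gamma$ a small closed punctured ball about $o$, and with $f=\operatorname{dist}(\cdot,o)^{1-m/2}$. Extend $\eta_0>0$ and $\omega\ge\omega_0$ to $M$ so that \eqref{c1} holds everywhere and \eqref{c2} holds with the integrals taken over $\Omega$. Choose the balls inside $\Omega$, with $\Omega$ in place of $M$ in \eqref{vit}. Choose $\lambda$ as in Step 1, imposing its conditions outside $D_0$.

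On $U_0$ we have $W_0=0$ and $\Xi_0=0$, and on $D_0$ the weight $\rho\geq1$ is constant. So the end adds at most $1$ to the bound $580$, and at most $\frac14$ to $\|\sigma/\rho\|$. Hence \eqref{c3} holds. Steps 2--4 then give \eqref{apriori}, local upper bounds for $u_j$, and $u_j\ge f$ on compact subsets of $\Gamma$.

We also need a lower bound away from $\Gamma$. Note that $a+b=O(x)$ and $\Delta x=(2-m)x+O(x^2)$. For $C_1$ large, $v=1-C_1x$ therefore satisfies $-c_m\Delta v+av+bv^{N-1}\le0$ where $v>0$. If $\kappa=\max_{M_j}v/u_j$ were larger than $1$, the strict supersolution $\kappa u_j$ would touch $v$ from above at an interior point, which is impossible. So $u_j\ge1-C_1x$. The weak Harnack inequality now bounds $u_j$ away from zero on every compact set. We can thus pass to a smooth limit $(u,W)$, and $\widehat g$ is complete at $o$ by the choice of $f$.

It remains to prove the asymptotics. By \eqref{apriori}, $W\in H^1(D_0)$. The end has bounded geometry, so the local estimates of Step 4 are uniform there and $u$ is bounded in $C^1(D_0)$. Let $\zeta$ be a cut-off vanishing near $o$ and equal to $1$ on $D_0$. Then $\zeta W\in H^1(\widetilde M)$ and $\DL(\zeta W)\in x^\delta C^{0,\alpha}$. The two isomorphisms imply $\zeta W\in x^\delta C^{2,\alpha}$.

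Finally, $(N-2)b\to mc_m$ as $x\to0$. So for small $x$, the function $w=u-1$ satisfies $-\Delta w+\frac m2w\le Cx$ where it is positive. Also $\Delta x^{-1/2}\le\frac m2x^{-1/2}$ for small $x$. Compare $w$ with $C_2x+\ep'x^{-1/2}$, for $C_2$ large, and let $\ep'\to0$. This gives $u\le1+C_2x$.
\end{proof}

\section{Appendix}
Admissible functions can be made to grow as fast as we wish.

\begin{lem}\label{chi}
Let $\Lambda:[0,\infty)\to[1,\infty)$ be locally bounded. There is a smooth $\chi>0$ that is $\Lambda(t)$-admissible at every $t\ge0$ and satisfies $\chi'\le\chi^2$.
\end{lem}

\begin{proof}
Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. For positive numbers $d_0\le1$ and $d_{j+1}\le d_j/2$, put
\[
q(t)=\sum_{j\ge0}d_j\zeta(t-j),\qquad p(t)=\int_t^\infty q,\qquad h=1/p .
\]
For $t\in[j,j+1]$ we have
\[
p(t)\le d_j\zeta(t-j)+\sum_{i>j}(i+1-j)d_i\le d_j\zeta(t-j)+6d_{j+1}\le6q(t)\le12d_j .
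\]
Hence $h'=q/p^2\ge h/6$, and $h\ge1/(12d_j)$ on $[j,j+1]$. The function $q$ and its first three derivatives are bounded independently of the $d_j$. So $|h^{(k)}|\le Ch^5$ for $1\le k\le4$, provided $h\ge1$. Choose the $d_j$ so small that $h\ge6\Lambda$ and $Ch^5\le e^{h/10}$ everywhere. Then
\[
\chi(t)=e^{h(0)/2}+\int_0^te^h
\]
is admissible. Since $(e^{h/2})'\le e^h=\chi'$, we have $\chi\ge e^{h/2}$, that is, $\chi'\le\chi^2$.
\end{proof}

\end{document}
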